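\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Strong Heterophily Forces Consensus in\\ Bounded-Confidence Opinion Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves that a bounded-confidence system of $N$ agents reaches consensus from every configuration that is connected with a fixed margin, provided its influence function rises steeply enough toward the confidence bound. Motsch and Tadmor proposed this effect of heterophily in 2014 on numerical evidence. The proof covers the symmetric and the normalized model in any dimension. On the line, the least ratio of largest to smallest influence that guarantees consensus lies between $e^{cN}$ and $e^{CN\log N}$ for large even $N$. For random initial opinions, a ratio $e^{O(\log^2N)}$ already brings all but an arbitrarily small fraction of the agents to consensus.
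\end{abstract}

\section{Introduction}

In a bounded-confidence model, each agent moves toward the opinions that lie within a fixed distance of its own and ignores all others~\cite{HK}. We consider $N\ge2$ agents with opinions $x_i(t)\in\mathbb R^d$ that evolve by
\begin{equation}\label{eq:model}
\dot x_i=\frac1{w_i}\sum_{j=1}^Na_{ij}\,(x_j-x_i),\qquad a_{ij}=\phi(|x_i-x_j|),
\end{equation}
where the influence function $\phi$ vanishes beyond the confidence bound. The choice $w_i=N$ gives the \emph{symmetric} model, and $w_i=\sum_ja_{ij}$ gives the \emph{normalized} model. The opinions are known to converge to a set of clusters~\cite{BHT,HT,JM}. Whether there is only one cluster is much harder to predict, because the interaction graph can fall apart even if it starts out connected.

Motsch and Tadmor~\cite{MT} single out the propagation of connectivity as an open question, and they report a surprising way to promote it. In their simulations, $100$ agents on $[0,10]$ form four clusters when $\phi=\mathbf 1_{[0,1]}$. The same agents reach consensus when the influence at distances below $1/\sqrt2$ is divided by ten. Motsch and Tadmor call an increasing influence function \emph{heterophilious}, and they assert that the dynamics produce a single cluster if $\phi$ increases fast enough. They prove a statement of this kind for a variant in which each agent interacts only with its two nearest neighbors~\cite[Section 6]{MT}. We know of no proof for~\eqref{eq:model} itself.

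The closest rigorous results come from control theory. There, links are protected by an energy barrier at the edge of the interaction range. The barrier is either infinite~\cite{JE,ZEP} or higher than the available energy~\cite{SWC,YCS}. These arguments keep the set of links fixed, or they switch on a new link only after the two agents are well within range of each other. In~\eqref{eq:model} a pair interacts as soon as it comes into range, so each new link brings with it the whole energy of the barrier. Li, Motsch and Weber~\cite{LMW} obtain consensus in another way, by adding a control that forbids agents to abandon their neighbors. In this paper the dynamics are left unchanged.

To be precise, fix a margin $\delta\in(0,1/2]$. We assume that $\phi$ is nondecreasing on $[0,1]$, with
\[
\phi(0)=\phi(0^+)=1,\qquad \phi(1)=\phi(1^-)=K,
\]
and we call $K$ the \emph{heterophily ratio}. On $[1,\infty)$ the function is nonincreasing, and it vanishes beyond $1+\tau$, where
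\begin{equation}\label{eq:tau}
0\le\tau\le\delta K^{-3}.
\end{equation}
The main case is the sharp cutoff $\tau=0$. Positive $\tau$ is allowed so that Lipschitz functions are included.

A \emph{solution} is a locally Lipschitz path that satisfies~\eqref{eq:model} almost everywhere for some measurable weights $a_{ij}(t)=a_{ji}(t)$ lying between the one-sided limits of $\phi$ at $|x_i(t)-x_j(t)|$. This includes all Carath\'eodory solutions. If $\phi$ is Lipschitz, both models have unique global solutions. The symmetric model has global solutions for every $\phi$, since it is an upper semicontinuous differential inclusion with bounded, compact and convex values~\cite[Chapter 2]{AC}. We make no general existence claim for the normalized model with discontinuous $\phi$. Our consensus results apply to every solution on $[0,\infty)$.

\paragraph{Main Results.}
We prove that sufficiently strong heterophily forces consensus, and we estimate how strong it has to be. Section~\ref{sec:apriori} derives the estimate on which the positive results rest. It says that the part of the influence above a given height dissipates its own energy whenever some weight exceeds that height by a factor polynomial in $N$.

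In Section~\ref{sec:consensus} we take any increasing, unbounded, integrable profile on $[0,1)$ and truncate it at height $K$. For large $K$, two agents that start within distance $1-\delta$ stay in range forever, so connected configurations reach consensus. For the profile $(1-r)^{-1/2}$, a ratio $e^{O(N^2\log N)}$ suffices in every dimension, and $e^{O(N\log N)}$ suffices on the line. In the symmetric model, the untruncated profile works for all $N$ at once.

Section~\ref{sec:loss} treats much smaller ratios, at which links can break. For a staircase with $m$ steps, we show that only $O(N^2\log N/m)$ of the initial links are ever lost. For random initial opinions it follows that a ratio $e^{O(\varepsilon^{-1}\log^2N)}$ brings all but $\varepsilon N$ agents to a common limit. Section~\ref{sec:lower} shows that an exponential ratio is necessary in the worst case. It also shows that the two-valued functions of~\cite{MT} can fail, however large their ratio is. Theorem~\ref{thm:main} collects these statements.

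The bounded functions in our positive results depend on $N$. We do not prove that the number of clusters is monotone in the heterophily. We also leave open whether one fixed bounded function gives consensus from uniform random data on a long interval as $N\to\infty$.

\paragraph{Notation.}
For a pair $e=\{i,j\}$ of distinct agents we write $r_e=|x_i-x_j|$ and $a_e=a_{ij}$. The \emph{slack} of $e$ is $s_e=1-r_e$, and $e$ is an \emph{edge} when $s_e>0$. A \emph{$\delta$-edge} is a pair with $s_e(0)\ge\delta$. The initial configuration is \emph{$\delta$-connected} if its $\delta$-edges form a connected graph on all the agents. An initial edge is \emph{lost} if its slack vanishes at some later time. Throughout,
\[
P=\binom N2,\qquad Q=64N^4,\qquad a^*(t)=\max_{i,j}a_{ij}(t),\qquad v(t)=\max_e|\dot r_e(t)|.
\]

\section{Dissipation via A Priori Estimates}\label{sec:apriori}

For $h\ge0$, define
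\begin{equation}\label{eq:D}
\mu_h(r)=\int_r^\infty y\,(\phi(y)-h)_+\,dy,\qquad D_h(t)=\sum_e\mu_h(r_e(t)).
\end{equation}
Up to sign and normalization, $D_0$ is the usual potential energy of the symmetric model. The functional $D_h$ retains only the influence above height $h$. We split the force on agent $i$ in the same way:
\[
F_i=\sum_j(a_{ij}-h)_+(x_j-x_i),\qquad R_i=\sum_j\min(a_{ij},h)(x_j-x_i),\qquad \dot x_i=\frac{F_i+R_i}{w_i}.
\]
The function $\phi$ has countably many jumps, and $\dot r_e=0$ almost everywhere on the set of times at which $r_e$ sits at one of them. Hence $\frac d{dt}\mu_h(r_e)=-(a_e-h)_+r_e\dot r_e$ almost everywhere. Summing over pairs gives
\begin{equation}\label{eq:identity}
\dot D_h=\sum_iF_i\cdot\dot x_i=\sum_i\frac{|F_i|^2+F_i\cdot R_i}{w_i}.
\end{equation}

The forces $F_i$ cannot all cancel. To see this, take a pair $e=\{i,j\}$ with $r_e>0$. Let $u=(x_j-x_i)/r_e$ and $A=\{k:x_k\cdot u\le x_i\cdot u\}$. The interactions within $A$ cancel, so
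\[
\sum_{k\in A}F_k\cdot u=\sum_{k\in A,\ l\notin A}(a_{kl}-h)_+(x_l-x_k)\cdot u\ge(a_e-h)_+r_e.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cut}
(a_e-h)_+^2\,r_e^2\le N\sum_k|F_k|^2.
\end{equation}
The remainder $R_i$, in contrast, has a bound that does not depend on the configuration. We can therefore absorb it into the coercive term. A similar use of an a priori bound on the drift gives global stability for the noisy mean-field model in~\cite{CJLW}.

\begin{lemma}\label{lem:diss}
Let $h\ge\phi(1/2)$. In both models, at almost every time at which $a^*\ge Qh$,
\begin{equation}\label{eq:diss}
\dot D_h\ge\frac{a^*\,v}{64N^2}\qquad\text{and}\qquad\dot D_h\ge\frac{a^*}{16N^3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=\max_iw_i^{-1}\sum_ja_{ij}$. In the normalized model, $\kappa=1$ and $w_i\le Na^*$. In the symmetric model, $1/N\le\kappa\le a^*$ and $w_i=N$. In both cases
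\[
\kappa\ge\frac1N,\qquad\frac1{w_i}\ge\frac\kappa{Na^*}.
\]
Interacting agents are at distance at most $2$. Thus $|R_i|\le2Nh$, $|F_i|/w_i\le2\kappa$ and $v\le4\kappa$. A pair of weight $a^*>\phi(1/2)$ has $r_e\ge1/2$, so~\eqref{eq:cut} gives
\[
\sum_k|F_k|^2\ge\frac{(a^*-h)^2}{4N}\ge\frac{(a^*)^2}{8N}.
\]
Substituting into~\eqref{eq:identity} and using $h\le a^*/Q$, we obtain
\[
\dot D_h\ge\frac{\kappa a^*}{8N^2}-4N^2\kappa h\ge\frac{\kappa a^*}{16N^2}.
\]
Both claims follow, since $\kappa\ge v/4$ and $\kappa\ge1/N$.
\end{proof}

To pass from edges to limits we use a theorem of Hendrickx and Tsitsiklis~\cite[Theorem 1]{HT}. Suppose that $\dot x_i=\sum_jA_{ij}(t)(x_j-x_i)$, where the $A_{ij}$ are bounded, measurable and nonnegative, and $A_{ij}\le CA_{ji}$ for some constant $C$. Then every $x_i(t)$ converges, and $x_i$ and $x_j$ have the same limit whenever $\int_0^\infty A_{ij}\,dt=\infty$.

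\begin{lemma}\label{lem:limit}
In both models every opinion converges. The two endpoints of an initial edge that is never lost have the same limit.
\end{lemma}

\begin{proof}
Take $A_{ij}=a_{ij}/w_i$. Since $1\le w_i\le NK$, the theorem applies with $C=NK$. An edge that is never lost has $A_{ij}\ge1/(NK)$ at all times.
\end{proof}

\section{Persistence of Edges and Consensus}\label{sec:consensus}

We now examine the moment at which an edge would break. Among sufficiently many length scales, there is one that cleanly separates the pairs at nearly unit distance from all other pairs. On that scale, Lemma~\ref{lem:diss} requires more dissipation than the nearly unit pairs can supply. Set
\[
M=N+1\quad\text{if }d=1,\qquad M=P+1\quad\text{if }d\ge2.
\]

\begin{proposition}\label{prop:scales}
Let $\sigma_0=\delta$. Suppose that there are positive numbers $\sigma_1,\dots,\sigma_M$ and $\rho_0,\dots,\rho_{M-1}$ such that $\tau<\sigma_M/2$ and, for $0\le k<M$, we have $\rho_k\le\sigma_k/2$, $N\sigma_{k+1}\le\sigma_k$, and
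\begin{align}
\phi(1-\rho_k)&\ge Q\,\phi(1-\sigma_k/2),\label{eq:a}\\
Q\,\mu_0(1-N\sigma_{k+1})&\le\rho_k\,\phi(1-\rho_k).\label{eq:b}
\end{align}
Then no $\delta$-edge is lost.
\end{proposition}

\begin{proof}
Suppose that the slack of a $\delta$-edge $e_0$ vanishes for the first time at $t_1$. We first find $k<M$ such that, for every pair $e$,
\begin{equation}\label{eq:gap}
|s_e(t_1)|<\sigma_k\quad\Longrightarrow\quad|s_e(t_1)|\le N\sigma_{k+1}.
\end{equation}
If $d\ge2$, one of the $P+1$ disjoint intervals $(\sigma_{k+1},\sigma_k)$ contains none of the $P$ numbers $|s_e(t_1)|$, and~\eqref{eq:gap} follows.

If $d=1$, the points $x_i(t_1)$ modulo $1$ cut the circle $\mathbb R/\mathbb Z$ into at most $N$ arcs. Choose $k\le N$ such that no arc has its length in $(\sigma_{k+1},\sigma_k)$. The two endpoints of $e$ are joined on the circle by a union of such arcs, of total length $|s_e(t_1)|$. If this length is less than $\sigma_k$, each of the arcs has length at most $\sigma_{k+1}$. This again gives~\eqref{eq:gap}.

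Call $e$ \emph{critical} if $|s_e(t_1)|<\sigma_k$. Let $t_0$ be the last time before $t_1$ at which
\[
\max_e|s_e(t)-s_e(t_1)|=\rho_k.
\]
Such a time exists because $s_{e_0}(0)\ge\delta>\rho_k$. On $(t_0,t_1)$ the slack of $e_0$ lies in $(0,\rho_k)$. With $h=\phi(1-\sigma_k/2)$, condition~\eqref{eq:a} therefore gives $a^*\ge\phi(1-\rho_k)\ge Qh$ on this interval. Since $\int_{t_0}^{t_1}v\,dt\ge\rho_k$, Lemma~\ref{lem:diss} yields
\begin{equation}\label{eq:low}
D_h(t_1)-D_h(t_0)\ge\frac{\rho_k\,\phi(1-\rho_k)}{64N^2}.
\end{equation}

Throughout $[t_0,t_1]$, a pair that is not critical stays in the region $r_e\le1-\sigma_k/2$ or in the region $r_e\ge1+\sigma_k/2$. The function $\mu_h$ is constant on each of these regions. Only critical pairs therefore contribute to the change in $D_h$, and~\eqref{eq:gap} gives
\[
D_h(t_1)-D_h(t_0)\le\sum_{e\text{ critical}}\mu_h(r_e(t_1))\le P\,\mu_0(1-N\sigma_{k+1}).
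\]
Because $64N^2P<Q$, this bound and~\eqref{eq:b} contradict~\eqref{eq:low}.
\end{proof}

The hypotheses hold for a large family of influence functions. By a \emph{profile} we mean a nondecreasing, unbounded, integrable function $\Phi$ on $[0,1)$ with $\Phi(0)=\Phi(0^+)=1$.

\begin{theorem}\label{thm:consensus}
For every profile $\Phi$ there is $K_0=K_0(\Phi,N,\delta)$ with the following property. If $K\ge K_0$ and $\phi=\min(\Phi,K)$ on $[0,1)$, then no $\delta$-edge is lost, in either model. Hence the number of limiting clusters is at most the number of components of the graph of $\delta$-edges, and every $\delta$-connected configuration reaches consensus. For $\Phi(r)=(1-r)^{-1/2}$ one can take
\[
K_0=\delta^{-1/2}(4N)^{9M}.
\]
\end{theorem}

\begin{proof}
We choose the scales inductively. Given $\sigma_k$, unboundedness provides $\rho_k\le\sigma_k/2$ with $\Phi(1-\rho_k)\ge Q\Phi(1-\sigma_k/2)$. Integrability then provides $\sigma_{k+1}\le\sigma_k/N$ with
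\begin{equation}\label{eq:choice}
2Q\int_{1-N\sigma_{k+1}}^1\Phi(r)\,dr\le\rho_k\Phi(1-\rho_k).
\end{equation}
These scales do not depend on $K$. By~\eqref{eq:tau}, we have $\mu_0(1)\le2K\tau\le K^{-2}$. Conditions~\eqref{eq:a} and~\eqref{eq:b} therefore hold as soon as, for all $k<M$,
\begin{equation}\label{eq:Klarge}
K\ge\Phi(1-\rho_k),\qquad 2QK^{-2}\le\rho_k\Phi(1-\rho_k).
\end{equation}
For large $K$ we also have $\tau<\sigma_M/2$. Proposition~\ref{prop:scales} and Lemma~\ref{lem:limit} now prove the general statement.

For $\Phi(r)=(1-r)^{-1/2}$, take $\sigma_k=\delta(4N)^{-17k}$ and $\rho_k=\sigma_k/(2Q^2)$. Then $\Phi(1-\rho_k)=Q\Phi(1-\sigma_k/2)$, and~\eqref{eq:choice} reads $16NQ^2\sigma_{k+1}\le\rho_k$. This holds because $32NQ^4=2^{29}N^{17}\le(4N)^{17}$. If $K\ge K_0$, then $K^{-2}\le\sigma_M\le\rho_k/(16NQ^2)$. This implies both~\eqref{eq:Klarge} and $\tau<\sigma_M/2$.
\end{proof}

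In the symmetric model the truncation can be removed, which gives one influence function that works for every $N$. For an unbounded $\phi$, solutions are understood to be locally absolutely continuous, with locally square integrable weights that may take any nonnegative value when $r_e=1$.

\begin{corollary}\label{cor:unbounded}
Consider the symmetric model with $\phi$ equal to a profile $\Phi$ on $[0,1)$ and to zero on $(1,\infty)$. A global solution exists for every initial configuration, and no solution loses an initial edge. If $\bar x$ is the mean opinion and $\lambda_2$ is the second Laplacian eigenvalue of the initial graph, then
\[
\sum_i|x_i(t)-\bar x|^2\le e^{-2\lambda_2t/N}\sum_i|x_i(0)-\bar x|^2.
\]
\end{corollary}

\begin{proof}
Take solutions for the truncations $\min(\Phi,K)$ with $\tau=0$. Apply~\eqref{eq:identity} and~\eqref{eq:cut} with $h=0$, and note that $0\le D_0\le P\int_0^1\Phi$. It follows that $\dot x$ and $a_er_e$ are bounded in $L^2(0,\infty)$, uniformly in $K$. Moreover, $a_e\le\Phi(1/2)$ when $r_e<1/2$. Along a sequence $K\to\infty$, the paths thus converge locally uniformly and the weights converge weakly in $L^2_{\rm loc}$. The limit satisfies~\eqref{eq:model}. By Mazur's lemma, its weights lie between the one-sided limits of $\phi$ wherever $r_e\ne1$.

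For any solution, $a_e\dot r_e$ is locally integrable. Truncating the integrand in~\eqref{eq:D} and using dominated convergence therefore gives~\eqref{eq:identity}. The proofs of Lemma~\ref{lem:diss} and Proposition~\ref{prop:scales} then apply without change, with the scales chosen above. As $\delta>0$ is arbitrary, no initial edge is lost, and each one keeps a weight of at least $1$. The mean is conserved, and the Poincar\'e inequality for the initial graph gives
\[
\frac d{dt}\sum_i|x_i-\bar x|^2=-\frac2N\sum_ea_er_e^2\le-\frac{2\lambda_2}N\sum_i|x_i-\bar x|^2.\qedhere
\]
\end{proof}

\subsection*{Significance of Theorem~\ref{thm:consensus}}
The theorem does not come from an energy barrier. The profile is integrable, so the energy needed to break an edge stays bounded as $K\to\infty$. Even in Corollary~\ref{cor:unbounded}, the system may hold enough energy to break many edges. What protects an edge is that it can be stretched only by edges under comparable tension, and such edges relax after a very short displacement. Pushing it through each further scale takes pairs that have just come into range, and there are only finitely many pairs. The next section turns this observation into a count.

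\section{Edge Loss and Random Initial Opinions}\label{sec:loss}

A dense graph can lose many edges and still have a giant component. We therefore estimate how many edges are lost when $K$ is far below the threshold of Theorem~\ref{thm:consensus}.

Let $m\ge3$, and in this section put $\sigma_k=\delta Q^{-2k}$. We call $\phi$ an \emph{$m$-step staircase} if $K=Q^m$ and, for $1\le k\le m$,
\begin{equation}\label{eq:stair}
\phi\ge Q^k\ \text{ on }[1-\sigma_k,1],\qquad\phi\le Q^{k-1}\ \text{ on }[0,1-\sigma_k-\tau).
\end{equation}
For $\tau=0$ this is a step function, and for $\tau>0$ it can be chosen Lipschitz. Define
\[
V_k=\mu_{Q^{k-1}}(0),\qquad g_k=\mu_{Q^{k-1}}/V_k,\qquad G_k(t)=\sum_eg_k(r_e(t)).
\]
Each $g_k$ decreases from $1$ to $0$, so $G_k$ is a smoothed count of the edges. Put $\epsilon=12/Q$, and note that $P\epsilon<1/4$.

\begin{lemma}\label{lem:g}
For $1\le k\le m$ we have $Q^k\sigma_k/4\le V_k\le2Q^k\sigma_k$. Moreover,
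\[
g_k(r)\ge1-\epsilon\ \text{ for }r\le1-\sigma_k,\qquad g_k(r)\le\epsilon\ \text{ for }r\ge1-\sigma_k/Q.
\]
\end{lemma}

\begin{proof}
On $[1-\sigma_k,1]$ the integrand defining $V_k$ is at least $Q^k/4$, which gives the lower bound. For $0\le s\le1$, \eqref{eq:stair} and $\tau\le\delta Q^{-3m}$ give
\[
\mu_0(1-s)\le Q^ks+\sum_{j=k+1}^mQ^j(\sigma_j+\tau)+2K\tau\le Q^k\Bigl(s+\frac{2\sigma_k}Q\Bigr).
\]
Taking $s=\sigma_k+\tau$ proves the upper bound on $V_k$. Taking $s=\sigma_k/Q$ proves $g_k(1-\sigma_k/Q)\le12/Q$. Finally, $1-g_k(1-\sigma_k)\le Q^k\tau/V_k\le4Q^{-m}\le\epsilon$.
\end{proof}

Say that level $k$ is \emph{active} at time $t$ if some pair has slack in $(0,\sigma_k)$, and \emph{quiet} otherwise. The active times form an open set, and a time that is quiet at level $k$ is quiet at all higher levels. Let $n(t)$ be the number of edges.

\begin{lemma}\label{lem:active}
\begin{enumerate}
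\item[(i)] An interval on which level $k$ is active is bounded. On it, $G_k$ increases and each distance $r_e$ varies by at most $Q\sigma_k$.
\item[(ii)] If level $k$ is quiet at $t$, then $|G_k(t)-n(t)|\le P\epsilon$.
\item[(iii)] If level $k$ is quiet at $t$ and at $t'>t$, then $n(t)\le n(t')$.
\end{enumerate}
\end{lemma}

\begin{proof}
When level $k$ is active, $a^*\ge Q^k$, so Lemma~\ref{lem:diss} applies with $h=Q^{k-1}$. It shows that $\dot G_k$ is bounded below by a positive constant, and that $\dot G_k\ge v/(128N^2\sigma_k)$. Since $0\le G_k\le P$ and $128N^2P\le Q$, this proves (i).

At a quiet time every pair has $r_e\le1-\sigma_k$ or $r_e\ge1$, so (ii) follows from Lemma~\ref{lem:g}.

If $n(t')<n(t)$, then by (ii) there is an interval on which $G_k$ falls from $n(t)-1/4$ to $n(t)-3/4$ while staying between these values. By (ii) again, level $k$ is active throughout this interval. This contradicts (i).
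\end{proof}

Let $t_0\ge0$ be the first time at which level $1$ is quiet. Up to $t_0$, distances vary by at most $Q\sigma_1<\delta$, so no $\delta$-edge is lost by then. A \emph{$k$-burst} is a maximal interval of times $t>t_0$ on which level $k$ is active. Its endpoints are quiet at level $k$, and every $(k+1)$-burst lies inside a $k$-burst.

We attach two nonnegative integers to a burst $I=(t,t')$. Its \emph{gain} is $\gamma(I)=n(t')-n(t)$. Its \emph{loss} $\ell(I)$ is the number of $\delta$-edges whose slack first vanishes at a time in $(t,t']$. Just before a slack first vanishes, all levels are active. Each lost $\delta$-edge is therefore counted in exactly one burst of each level, and these bursts are nested.

Let $\Lambda$ be the total number of lost $\delta$-edges. The preceding remark and Lemma~\ref{lem:active}(iii) give
\begin{equation}\label{eq:root}
\sum_I\ell(I)=\Lambda,\qquad\sum_I\gamma(I)\le P,
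\end{equation}
where $I$ runs over the $1$-bursts. In the same way, for a $k$-burst $I$ with $k<m$,
\begin{equation}\label{eq:children}
\sum_{I'}\ell(I')=\ell(I),\qquad\sum_{I'}\gamma(I')\le\gamma(I),
\end{equation}
where $I'$ runs over the $(k+1)$-bursts inside $I$. The next lemma says that the edges lost in $I'$ must be paid for by edges gained in $I$ outside $I'$.

\begin{lemma}\label{lem:pay}
If $I'$ is a $(k+1)$-burst inside a $k$-burst $I$, then $\ell(I')+\gamma(I')\le\gamma(I)$.
\end{lemma}

\begin{proof}
Write $I=(t,t')$ and $I'=(u,u')$. By Lemma~\ref{lem:active}(i), each edge counted in $\ell(I')$ satisfies $0<s_e(u)\le Q\sigma_{k+1}=\sigma_k/Q$. It thus contributes $1$ to $n(u)$ but at most $\epsilon$ to $G_k(u)$. Pairs that are not edges at time $u$ also contribute at most $\epsilon$. Since $G_k$ increases on $I$,
\[
n(t)-P\epsilon\le G_k(t)\le G_k(u)\le n(u)-\ell(I')+P\epsilon.
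\]
As $2P\epsilon<1$ and the counts are integers, $\ell(I')\le n(u)-n(t)$. Level $k+1$ is quiet at $u'$ and at $t'$, so $n(u')\le n(t')$. Hence $\ell(I')+\gamma(I')\le n(u')-n(t)\le\gamma(I)$.
\end{proof}

\begin{theorem}\label{thm:loss}
Let $\phi$ be an $m$-step staircase. In both models, in any dimension and from any initial configuration, the number of $\delta$-edges that are ever lost satisfies
\[
\Lambda\le P\bigl(P^{1/(m-2)}-1\bigr).
\]
In particular, $\Lambda\le2N^2\log N/(m-2)$ when $m\ge2+2\log N$.
\end{theorem}

\begin{proof}
Assume that $\Lambda\ge1$, and let $\theta=\Lambda/P$. By~\eqref{eq:root}, some $1$-burst $I_1$ has $\ell(I_1)\ge\max(1,\theta\gamma(I_1))$. Repeated use of~\eqref{eq:children} gives nested bursts $I_1\supset I_2\supset\dots\supset I_m$, where $I_k$ is a $k$-burst and
\[
\ell(I_k)\ge\max\bigl(1,\theta\gamma(I_k)\bigr).
\]
Lemma~\ref{lem:pay} then shows that $\gamma(I_{m-1})\ge1$ and that $\gamma(I_k)\ge(1+\theta)\gamma(I_{k+1})$. Therefore
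\[
P\ge\gamma(I_1)\ge(1+\theta)^{m-2},
\]
which is the first claim. The second follows from $\log P\le2\log N$ and from $e^z-1\le2z$ for $0\le z\le1$.
\end{proof}

We apply this bound to random initial opinions, as used in the simulations. The uniform law on a cube of any size is an example of the measure $\nu$ below.

\begin{corollary}\label{cor:random}
Let $\nu$ be a probability measure on $\mathbb R^d$ with compact connected support, and let the $x_i(0)$ be independent with law $\nu$. Take $\delta=1/2$. There are constants $C,c>0$, depending only on $\nu$, such that the following holds with probability at least $1-Ce^{-cN}$. For every $m$-step staircase with $m\ge C\log N$, and every solution of either model, all but at most $CN\log N/m$ agents converge to one common limit.
\end{corollary}

\begin{proof}
Cover the support by open balls $B_1,\dots,B_L$ of radius $1/8$ with centers in the support. Their intersection graph is connected, and there is $p>0$ such that each ball has measure at least $2p$. By Hoeffding's inequality, with probability at least $1-Le^{-2p^2N}$ every ball initially contains at least $pN$ agents. We work on this event.

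Two agents that start in the same ball, or in intersecting balls, form a $\delta$-edge. By Lemma~\ref{lem:limit}, at most $\Lambda$ such pairs have different limits. If $C$ is large enough, Theorem~\ref{thm:loss} gives $\Lambda<p^2N^2/4$.

By averaging, some agent of $B_\alpha$ has a limit $z_\alpha$ that is shared by all but at most $2\Lambda/(pN)$ agents of $B_\alpha$. In particular, more than $pN/2$ agents of $B_\alpha$ converge to $z_\alpha$. If two intersecting balls had $z_\alpha\ne z_\beta$, more than $p^2N^2/4$ of the $\delta$-edges would have endpoints with different limits, which is impossible. So all the $z_\alpha$ coincide. At most $2L\Lambda/(pN)$ agents have another limit, and Theorem~\ref{thm:loss} completes the proof.
\end{proof}

Taking $m$ of order $\varepsilon^{-1}\log N$ leaves at most $\varepsilon N$ agents outside the main cluster, at the ratio $K=Q^m=e^{O(\varepsilon^{-1}\log^2N)}$. Taking $m>CN\log N$ leaves none.

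\section{Lower Bounds}\label{sec:lower}

It remains to show that a guarantee for all connected configurations requires an exponential ratio. Here $\tau=0$, and the agents lie on a line. For the normalized model we also assume that $\phi$ is continuous on $[0,1/2]$.

Let $J=J(\phi)$ be the number of dyadic intervals $[2^l,2^{l+1})$ that contain a value taken by $\phi$ on $[0,1)$. Then $J\le1+\log_2K$. We will break one edge by pulling on both of its ends with $O(J)$ groups of agents that come into range one after another.

Write $f(s)=\phi(1-s)$ and $q_i=(4/5)^i/100$. Let $S$ consist of $0$ and of all $i\ge1$ for which $f(q_{i-2})$ and $f(q_{i+2})$ lie in different dyadic intervals. The sequence $f(q_i)$ is nondecreasing and changes dyadic interval at most $J-1$ times. Hence $|S|\le4J-3$. If $j$ is the largest element of $S$ with $j\le i$, then
\begin{equation}\label{eq:dyadic}
j=i\qquad\text{or}\qquad f(q_{i+2})<2f(q_{j-1}).
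\end{equation}
Letting $i\to\infty$ gives $K\le2f(q_{j_*-1})$, where $j_*=\max S$.

Let $N\ge1600J$ be even. Put $N_j=100$ for $j\in S\setminus\{0\}$, and $N_0=N/2-1-100(|S|-1)$. Then $N_0\ge100$ and $N_0\ge\frac12\sum_{j\in S}N_j$. We place one agent at each of the points $\pm y$, and $N_j$ agents at each of the points $\pm z_j$, for $j\in S$. Symmetric motions of this form are described by the slacks
\[
\sigma=1-2y,\qquad s_j=1-(z_j-y).
\]
Consider the compact set
\[
\Omega=\bigl\{-q_{j_*}/10\le\sigma\le0.9\,q_0,\quad|s_j-q_j+0.75\,\sigma|\le0.35\,|\sigma|\ \text{ for all }j\in S\bigr\}.
\]
On $\Omega$ we have $-0.01<s_j<q_{j-1}$, and $s_j>0$ whenever $\sigma\le0.9\,q_j$. In particular, $|z_j-z_k|<0.03$, and the only interaction across the origin is between $y$ and $-y$.

\begin{lemma}\label{lem:cone}
In a neighborhood of $\Omega$, for both models and all admissible weights,
\begin{equation}\label{eq:cone}
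\dot y\ge1/N,\qquad-1.2\,\dot y\le\dot z_j\le0.2\,\dot y\quad(j\in S).
\end{equation}
\end{lemma}

\begin{proof}
Let $a_c$ be the weight between $y$ and $-y$, and let $a_j$ be the weight between $y$ and $z_j$. We first show that $a_j\ge a_c/2$ for some $j$.

If $\sigma\le0.9\,q_{j_*}$, then $0<s_{j_*}<q_{j_*-1}$, so $a_{j_*}\ge K/2\ge a_c/2$. Otherwise $0.72\,q_i\le\sigma\le0.9\,q_i$ for some $i\ge0$. Take $j$ as in~\eqref{eq:dyadic}; then $0<s_j<q_{j-1}$. If $j=i$, we have $s_j\le q_i-0.4\,\sigma<\sigma$, and so $a_j\ge a_c$. If $j<i$, we use $\sigma>q_{i+2}$ to get
\[
a_c\le f(q_{i+2})<2f(q_{j-1})\le2a_j.
\]
In addition, $0<s_0<q_{-1}$ gives $a_0\ge\phi(1/2)$. Each of these conclusions follows from strict inequalities between slacks, so it persists near $\Omega$.

Let $\Pi=\sum_jN_ja_j$. We have shown that
\[
\Pi\ge100,\qquad\Pi\ge100\,a_j,\qquad\Pi\ge50\,a_c,\qquad\Pi\ge\tfrac12\,\phi(1/2)\sum_kN_k.
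\]
The force on the agent at $y$, before division by its normalizing factor, is at least $0.98\,\Pi-1.01\,a_c\ge0.95\,\Pi$. The sum of its weights is $\Pi+a_c+1\le1.03\,\Pi$. The force on an agent at $z_j$ has size at most
\[
a_j+0.03\,\phi(1/2)\sum_kN_k\le0.07\,\Pi.
\]
This proves~\eqref{eq:cone} for the symmetric model. In the normalized model $\dot y\ge0.92$, while $\dot z_j$ is an average of displacements in $[-1,0.03]$. Thus~\eqref{eq:cone} holds there too.
\end{proof}

\begin{theorem}\label{thm:lower}
For every even $N\ge1600\,J(\phi)$, each model has a solution on some interval $[0,T]$ that starts from a $10^{-4}$-connected configuration and ends as two groups more than distance $1$ apart. No continuation of this solution reaches consensus.
\end{theorem}

\begin{proof}
For the variables $(y,z_j)$, take the convex hull of the admissible velocities. This defines an upper semicontinuous inclusion with compact convex values. We solve it forward and backward in time from the state $\sigma=0$, $s_j=q_j$~\cite[Chapter 2]{AC}.

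The inequalities~\eqref{eq:cone} are preserved under convex combinations. They give
\[
\dot\sigma\le-2/N,\qquad-1.1\le\frac{ds_j}{d\sigma}\le-0.4.
\]
The trajectory therefore stays in $\Omega$ until it reaches $\sigma=0.9\,q_0$ in the past and $\sigma=-q_{j_*}/10$ in the future. Both happen in finite time.

This trajectory solves~\eqref{eq:model}. In the symmetric model, the admissible velocities already form a convex set. In the normalized model, the distances $2y$ and $z_j-y$ are strictly monotone, so they meet the jumps of $\phi$ at only countably many times. All other interacting distances lie in $[0,1/2]$, where $\phi$ is continuous. The admissible velocity is thus unique at almost every time.

At the initial end of the trajectory, $\sigma=0.009$, $s_0\ge0.01\,q_0=10^{-4}$ and $|z_j-z_0|<0.03$. The configuration is therefore $10^{-4}$-connected. At the final end, $2y>1$. While the two halves are more than distance $1$ apart they do not interact, and the convex hull of each can only shrink. Hence they stay apart forever.
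\end{proof}

The functions used in~\cite{MT} take two values on $[0,1)$, so they have $J\le2$. Whatever the ratio of the two values, they fail on some connected configuration of $3200$ agents. A guarantee of consensus thus requires an influence function that rises through many different heights. We conclude by collecting the results.

\begin{theorem}\label{thm:main}
The following statements hold for the symmetric and the normalized model.
\begin{enumerate}
\item[(i)] (Consensus) Let $\phi(r)=\min((1-r)^{-1/2},K)$ on $[0,1)$. Every $\delta$-connected configuration reaches consensus if $K\ge\delta^{-1/2}(4N)^{9N^2}$. On the line, $K\ge\delta^{-1/2}(4N)^{9(N+1)}$ suffices.
\item[(ii)] (Random data) Let the initial opinions be independent, with a common law $\nu$ of compact connected support, and let $0<\varepsilon<1$. There is a staircase with $\log K=O_\nu(\varepsilon^{-1}\log^2N)$ for which, with probability tending to $1$ as $N\to\infty$, at least $(1-\varepsilon)N$ agents have the same limit.
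\item[(iii)] (Lower bound) Let $N$ be even, and let $\phi$ be as in Section~\ref{sec:lower}. If no solution that starts from a $10^{-4}$-connected configuration on the line ever splits into two groups more than distance $1$ apart, then $K>2^{N/1600-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{thm:consensus}, since $M\le N^2$. Part (ii) is Corollary~\ref{cor:random} with $m=\lceil C\varepsilon^{-1}\log N\rceil$. For (iii), Theorem~\ref{thm:lower} forces $N<1600\,J\le1600\,(1+\log_2K)$.
\end{proof}

\end{document}
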